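\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\appendixname{}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\begin{frontmatter}
\title{Dissipative infinite elements for anisotropic waves in heterogeneous exteriors with free surfaces and interfaces}
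\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study time-dependent anisotropic wave systems, in particular elastodynamics, in unbounded media that are not homogeneous far away. Free surfaces and material interfaces may extend to infinity. The coefficients are merely measurable in the angular variables. Along rays they are of Gevrey class $\kappa\geq2$ and satisfy a standard nontrapping condition. In general such media have no explicit fundamental solution, and complex scaling is not defined for them.
We construct infinite elements which consist of real piecewise polynomials in $\log r$ and one explicit positive semidefinite damping matrix. They use no auxiliary fields and no information on the modes of the medium. The physical energy cannot grow under any conforming discretization.
We prove that $O(\log^{\kappa+1}(T/\varepsilon))$ radial basis functions give accuracy $\varepsilon$ up to time $T$, for arbitrary scatterers, sources and receivers in a fixed inner part of the computational domain. For an arbitrary anisotropic elastic half-space with a free surface, $O(\log^3(T/\varepsilon))$ functions suffice.
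\end{abstract}
\end{frontmatter}

\section{Introduction}

Perfectly matched layers (PMLs) \cite{Ber} truncate unbounded wave problems by a complex change of the space variable \cite{CW}. The modified equations do not obey the physical energy law, and in anisotropic media they can have exponentially growing solutions. For Cartesian layers, B\'ecache, Fauqueux and Joly \cite{BFJ} traced this growth to backward waves. Halla, Kachanovska and Wess \cite{HKW} showed that radial layers fail as well, already for a scalar equation with constant coefficients in the plane. They also proved that a large frequency shift stabilizes the untruncated continuous problem. For the stability and convergence of their discretizations, one of which uses Hardy space infinite elements \cite{HN}, they gave numerical evidence. Their wider aim is a method which is not tied to the scalar model and stays stable however fine the mesh is.

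The applications behind this aim, seismology above all, bring a second difficulty. The ground has a free surface, interfaces leave the computational domain, and the material continues to vary outside of it. The exterior then carries surface and interface waves, and it sends back echoes which an accurate method has to reproduce. If the coefficients are not analytic, complex scaling is not available at all \cite{OZAJ}. Stability results for PMLs with boundaries or interfaces typically rest on a mode analysis in a flat, piecewise homogeneous geometry, see \cite{DK,DKW}.

The benchmark for the cost comes from the homogeneous isotropic wave equation. There, kernel compression \cite{AGH} and complete radiation boundary conditions \cite{HW} need only polylogarithmically many unknowns per boundary unknown. Both use the explicit exterior solution. The stability of high-order local conditions is delicate even for Maxwell's equations in a half-space \cite{LSVX}.

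We ask the following questions for anisotropic systems in a heterogeneous exterior with free surfaces and interfaces.
\begin{enumerate}[label=Q\arabic*.]
\item Is there a convergent truncation which is stable under \emph{every} conforming discretization and needs no knowledge of the modes of the medium?
\item Can its size be polylogarithmic in the accuracy, the final time and the bandwidth?
\end{enumerate}

\textbf{Answer to Question 1.} We keep the real equations and discretize the exterior by piecewise polynomials in $\log r$ on a graded mesh. We add a nonnegative damping which acts along rays and removes each wave before the mesh ceases to resolve it. The resulting mass, damping and stiffness matrices are real, symmetric and positive semidefinite. Stability is therefore immediate, and the work lies in the error analysis.

\textbf{Answer to Question 2.} The error decays root-exponentially in the number of radial basis functions, see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. We do not know of an earlier method with both an energy law and a proven polylogarithmic size in the presence of an elastic free surface, even an isotropic one, or of non-analytic variable coefficients. Sources and receivers must keep a fixed relative distance from the artificial boundary. Parallel layers of constant thickness are not covered. Section~\ref{sec:scope} lists the limitations.

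The design has several predecessors. Smoothly increasing sponges are classical \cite{IO,OZAJ}. Grid coarsening combined with high-order dissipation is the idea of the supergrid layers of Appel\"o and Colonius \cite{AC}. Petersson and Sj\"ogreen \cite{PS} proved their energy stability for elasticity with a free surface. Soffer and Stucchio introduced stable phase space filters for anisotropic waves \cite{SS1}, built from the dispersion relation of a constant-coefficient system, and a dyadic cascade of filters which treats long Schr\"odinger waves at logarithmic cost \cite{SS2}. Our damping is a cascade of this kind. What we add is the use of the generator of dilations in place of the wave vector, and the error analysis that this choice permits.

Complex scaling \cite{AgC} enters only in the proof, as it does in the study of absorbing potentials in \cite{Z}; see also \cite{St} for that method. We borrow from scattering theory the description of outgoing waves by the generator of dilations \cite{P} and the use of exponential weights \cite{CT}.

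Section~\ref{sec:setting} contains the model, the method and the main theorem. In Section~\ref{sec:laplace} we study a damped problem at a fixed complex frequency. Section~\ref{sec:proof} completes the proof. Two regularity lemmas are proven in the appendices.

\section{Problem setting and main result}\label{sec:setting}

\subsection{The model}

Let $\Omega\subset\R^d$, $d\geq2$, be an unbounded domain. Let $V\subset H^1(\Omega)^n$ be defined by a Dirichlet condition on a possibly empty part of $\partial\Omega$. The rest of the boundary is free. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the product and norm of $L^2$, and put
\[
m(u,v):=\int_\Omega \bM u\cdot\bar v,\qquad a(u,v):=\int_\Omega\bA\nabla u:\nabla\bar v,\qquad \|v\|_V^2:=a(v,v)+m(v,v).
\]
The coefficients are bounded, measurable, real and symmetric, with $\bM\geq\gamma>0$ and $\bA\geq0$. We assume that $\|\cdot\|_V$ is equivalent to the $H^1$ norm. We seek $u(t)\in V$ with
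\begin{equation}\label{eq:exact}
m(\partial_t^2u,v)+a(u,v)=\ip{f}{v}\quad\text{for all }v\in V,\qquad u(0)=\partial_tu(0)=0.
\end{equation}

Let $r\colon\R^d\to[0,\infty)$ be Lipschitz, positively homogeneous of degree one and positive away from the origin. The interior domain is $\Omega\cap\{r<1\}$. Thus $r=|x|$ gives a ball and $r=\max_i|x_i|$ a box.

The medium far away is described by a background. Let $\cone$ be the cone over the unit sphere or over a Lipschitz subdomain of it. Let $V_0\subset H^1(\cone)^n$ be defined by a Dirichlet condition on a possibly empty, dilation invariant part of $\partial\cone$. Put $\cE:=x\cdot\nabla$.

\begin{assump}\label{as:back}
The coefficients $\bM_0$ and $\bA_0\geq0$ on $\cone$ are measurable, real and symmetric. There are an integer $\kappa\geq2$ and a constant $C_*\geq1$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\|\cE^k\bM_0\|_\infty+\|\cE^k\bA_0\|_\infty\leq C_*^{k+1}(k!)^\kappa$ for all $k\geq0$;
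\item $\bM_0\geq\gamma$, and $\int_\cone\bA_0\nabla v:\nabla\bar v\geq\gamma\|\nabla v\|^2$ for all $v\in V_0$;
\item the inequalities in (b) also hold for $\bM_0+\cE\bM_0$ and $\bA_0-\cE\bA_0$.
\end{enumerate}
\end{assump}

Condition (c) is the Morawetz-type nontrapping condition known from the heterogeneous Helmholtz equation \cite{GPS}. No derivative across rays is assumed.

\begin{assump}\label{as:core}
In $\{r>\delta\}$ the domain, the boundary conditions and the coefficients are those of the background, and $f=0$.
\end{assump}

Nothing more is required in the core $\{r\leq\delta\}$, which may be rough and trapping. Assumption~\ref{as:back} is invariant under dilations. A prescribed value of $\delta$ is therefore reached by taking the interior domain a fixed factor larger than the core.

\begin{rmk}[Examples]\label{rmk:ex}
Consider elasticity with a uniformly strongly convex stiffness tensor. Let $\cone$ be the whole space, a half-space, or any cone whose intersection with the unit ball is Lipschitz. Then (b) follows from Korn's second inequality by scaling. The assumptions hold in the following cases.
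\begin{enumerate}
\item The coefficients depend on $x/|x|$ only. Here $\cE\bM_0=0$ and $\cE\bA_0=0$, and we take $\kappa=2$. This includes every homogeneous anisotropic half-space with a free surface, two bonded half-spaces, and wedges made of several materials.
\item The coefficients satisfy (a) for large $r$, and $\cE\bM$, $\cE\bA$ tend to zero uniformly. They need not be analytic or have a limit at infinity. A background is obtained by freezing them along rays below a large radius, by a Gevrey change of the variable $\log r$.
\end{enumerate}
Conditions (b) and (c) survive small perturbations. Curved topography is thus admissible if it is flattened by a map $x\mapsto x+\Phi(x)$ such that the transformed coefficients satisfy (a) and are uniformly close, together with their $\cE$-derivatives, to those of one of these examples.
\end{rmk}

\subsection{The infinite elements}\label{sec:method}

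Write $x=e^\xi\hat x$ with $\xi=\log r$ and $\hat x\in\Sigma:=\cone\cap\{r=1\}$. Define the measure $d\hat x$ by $dx=e^{d\xi}d\xi\,d\hat x$. The \emph{profile} of a function $v$ is $e^{d\xi/2}v(e^\xi\hat x)$. Passing to the profile is unitary from $L^2(\cone)$ onto $L^2(\R\times\Sigma)$. It turns the dilations
\[
U_\tau v(x):=e^{d\tau/2}v(e^\tau x),\qquad U_\tau=e^{i\tau D},\qquad D:=-i(\cE+d/2),
\]
into translations, and $D$ into $-i\partial_\xi$. So a function of $D$ is a Fourier multiplier in $\xi$, applied on each ray separately.

The parameters of the method are a final time $T\geq1$, a bandwidth $W\geq1$, an integer $p\geq2$ which controls the accuracy, and an integer $K\geq2$ which will be fixed once. For $j\geq0$ put
\begin{equation}\label{eq:scales}
\lambda_j:=4^jKp^\kappa,\qquad\theta_j:=p/\lambda_j,\qquad\alpha_j:=4^jp,\qquad\text{so that }\alpha_j\theta_j\leq1/K.
\end{equation}
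Let $J\geq0$ be the least integer with $\lambda_J\geq W$. Let $\ell:=\lceil\log(K\lambda_0T)\rceil$ and $\mu:=KW$.

\paragraph{The damping} We define ramps and high-pass filters by
\[
\sigma_j(\xi):=\frac{1}{1+e^{4p-2\alpha_j\xi}},\qquad
q_j(k):=\frac{\cosh(\theta_jk)}{e^{3p}+\cosh(\theta_jk)},\qquad Q_j:=q_j(D).
\]
With $\one_{r>1}v$ regarded as a function on $\cone$, the damping form is
\begin{equation}\label{eq:b}
b(u,v):=\mu\sum_{j=0}^J\ip{\sigma_jQ_j\one_{r>1}u}{Q_j\one_{r>1}v}.
\end{equation}
It is real, symmetric, nonnegative and bounded on $L^2$.

\paragraph{The radial basis} Consider the mesh in $\xi$ with the nodes
\[
\{0\}\cup\{4^{-j}\colon 0\leq j\leq J\}\cup\{1,2,\dots,\ell\}.
\]
Let $\phi_1,\dots,\phi_N$ be a real basis of the continuous piecewise polynomials of degree at most $K\lambda_0$ on this mesh which vanish at $\ell$. We extend them by zero. Their number is
\begin{equation}\label{eq:N}
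N=K^2p^\kappa(J+\ell).
\end{equation}
Let $Y$ be $H^1(\Sigma)^n$ with the Dirichlet condition inherited from $V_0$, and put
\[
V_N:=\Big\{v\in V\colon\ v=r^{-d/2}\sum_{i=1}^N\phi_i(\xi)v_i(\hat x)\ \text{ for }r>1,\ \text{with }v_i\in Y\Big\}.
\]
For a closed subspace $V_h\subset V_N$ we seek $u_h(t)\in V_h$ with
\begin{equation}\label{eq:method}
m(\partial_t^2u_h,v)+b(\partial_tu_h,v)+a(u_h,v)=\ip{f}{v}\quad\text{for all }v\in V_h.
\end{equation}
The initial data vanish unless stated otherwise. We write $u_N$ for the solution with $V_h=V_N$.

In practice $V_h$ consists of finite elements in the interior, and the $v_i$ lie in their trace space. The damping matrix is then the Kronecker product of the surface mass matrix with the $N\times N$ matrix of the numbers $\mu\sum_j\int_\R\sigma_j\,(Q_j\phi_i)(Q_j\phi_l)\,d\xi$. The coefficients of the medium do not appear in it.

\subsection{Stability and convergence}

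We call a constant \emph{structural} if it depends only on $d$, $n$, $\cone$, $r$, $\kappa$, $\gamma$ and $C_*$. The letters $C$ and $c$ denote such constants, while $C_K$ may also depend on $K$. We measure the error by
\[
|v|_T^2:=\int_0^T\int_{\Omega\cap\{r<2\delta\}}\big(\bM\partial_tv\cdot\partial_t\bar v+\bA\nabla v:\nabla\bar v\big).
\]

\begin{thm}\label{thm:main}
There are structural constants $\delta>0$ and $K_0$ such that the following holds under Assumptions~\ref{as:back} and~\ref{as:core}.
\begin{enumerate}
\item For all parameters, all $V_h$, all initial data of finite energy and all $f\in L^1_{\rm loc}([0,\infty);L^2)$, wherever they are supported, the energy $E:=m(\partial_tu_h,\partial_tu_h)+a(u_h,u_h)$ satisfies
\[
E(t)^{1/2}\leq E(0)^{1/2}+\gamma^{-1/2}\int_0^t\|f(t')\|\,dt'\qquad\text{for all }t\geq0.
\]
\item Let $K\geq K_0$ and $k\geq1$. Let $f\in H^k(\R;L^2)$ vanish for $t<0$ and for $r>\delta$. Then
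\begin{equation}\label{eq:error}
|u-u_N|_T\leq C_K(pTW)^Ce^{-p}\,\|f\|_{L^2(\R;L^2)}+C\,TW^{-k}\|\partial_t^kf\|_{L^2(\R;L^2)}.
\end{equation}
\item For such $f$, if $\operatorname{dist}_V(v,V_h)\to0$ for each $v\in V_N$, then $|u_N-u_h|_T\to0$.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{sec:proof}.

\begin{cor}\label{cor:main}
For $T\geq1$ and $0<\varepsilon\leq1/2$ the parameters can be chosen such that
\[
N\leq C\log^{\kappa+1}(T/\varepsilon)\qquad\text{and}\qquad|u-u_N|_T\leq C\varepsilon\|f\|_{H^1(\R;L^2)}.
\]
The same basis and the same damping serve all sources, all cores and all backgrounds with the given structural data.
\end{cor}
\begin{proof}
Take $K=K_0$, $k=1$, $W=T/\varepsilon$ and $p=\lceil C'\log(T/\varepsilon)\rceil$ with a large structural $C'$. Then use \eqref{eq:N} and \eqref{eq:error}.
\end{proof}

\subsection{Motivation of the construction}

The following picture is not used in the proof. The symbol of $D$ is the scalar product of the position and the wave vector. In a homogeneous medium this product, divided by the frequency, increases at unit speed along every ray. This holds for every anisotropy and every mode. The product does not change when a wave is reflected or converted at a conical boundary or interface, and condition (c) keeps it increasing when the coefficients vary. Hence the sign of $D$ separates outgoing from incoming waves, which the radial wave number near a flat layer fails to do.

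The $j$-th term of \eqref{eq:b} ignores waves with $|D|<\lambda_j$. To reflect a wave it must therefore change $D$ by at least $2\lambda_j$. The ramp $\sigma_j$ is too smooth for that, up to an error $e^{-2p}$. Short waves are absorbed close to $\Sigma$. Long waves travel on, and their echoes from the exterior are computed, until $|D|$ is of order $\lambda_0$. From there on the Gevrey condition makes the echoes negligible.

\section{Analysis in the Laplace domain}\label{sec:laplace}

\subsection{A remark on the analysis}

Throughout this section $\Re s=1/T$ and $|s|\leq W$. We write $X\lesssim X'$ if $X\leq C_K(pTW)^CX'$. We write $v\simeq v'$ if the norm of $v-v'$ is $\lesssim e^{-p}$; the norm is that of $L^2$ unless another one is named. The main step is the following result.

\begin{prop}\label{prop:laplace}
Let $\|F\|\leq1$ and $F=0$ for $r>\delta$. Let $\hat u\in V$ and $\hat u_N\in V_N$ solve
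\[
a(\hat u,v)+s^2m(\hat u,v)=\ip Fv\quad(v\in V),\qquad \cA_s(\hat u_N,v)=\ip Fv\quad(v\in V_N),
\]
where $\cA_s:=a+sb+s^2m$. Then there is $v_N\in V_N$ with $v_N=\hat u$ for $r<2\delta$ and $\hat u_N\simeq v_N$ in $V$.
\end{prop}

We obtain $v_N$ in Section~\ref{sec:proof} from the solution of a damped problem on the cone, which we study first. All forms and spaces are invariant under complex conjugation. We may thus assume $s=|s|e^{-i\varphi}$ with $0\leq\varphi<\pi/2$. Note that $\cos\varphi\geq1/(TW)$. On $V_0$ we use
\[
\|v\|_s^2:=\|\nabla v\|^2+|s|^2\|v\|^2,\qquad\text{so that}\quad\|v\|_{H^1}\lesssim\|v\|_s\lesssim\|v\|_{H^1}.
\]

The structural constants are fixed in this order: first $\eta$ in \eqref{eq:eta}, then $\delta$ in Lemma~\ref{lem:source} and $\nu$ in Lemma~\ref{lem:band}, and finally $K_0$. Each lemma holds for all sufficiently large $K$, and we do not repeat this.

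A pair $g=(g_0,g_1)$ of $L^2$ functions is identified with the functional $v\mapsto\ip{g_0}v+\ip{g_1}{\nabla v}$ on $V_0$. Weights, functions of $D$ and the $L^2$ norm are applied to both components. We will often use two consequences of the Paley--Wiener theorem:
\begin{equation}\label{eq:PW}
r^\beta\phi(D)v=\phi(D+i\beta)\,r^\beta v,\qquad e^{-\vartheta D}\phi(\xi)v=\phi(\xi+i\vartheta)\,e^{-\vartheta D}v.
\end{equation}
They hold if $\phi$ is bounded and holomorphic on the closed strip between the two lines involved, and if both $v$ and $r^\beta v$, respectively $e^{-\vartheta D}v$, are in $L^2$.

\subsection{Auxiliary operators and their properties}

\subsubsection{The undamped operator}

Let $L_0\colon V_0\to V_0'$ be given by $\ip{L_0v}{v'}=\int_\cone(\bA_0\nabla v:\nabla\bar v'+s^2\bM_0v\cdot\bar v')$. In order to scale it by a small complex angle we smooth its coefficients. For a coefficient $\bF$ put $\bF_\tau(x):=\bF(e^\tau x)$.

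\begin{lem}\label{lem:coef}
For $\bF\in\{\bA_0,\bM_0\}$ there is a real symmetric $\bF^\flat$ such that $\tau\mapsto\bF^\flat_\tau\in L^\infty$ is entire and
\[
\|\bF^\flat-\bF\|_\infty\leq (C/K)^p,\qquad\|\cE(\bF^\flat-\bF)\|_\infty\leq C/K,\qquad
\|\partial_\tau^2\bF^\flat_\tau\|_\infty\leq C\quad\text{for }|\Im\tau|\leq\theta_0.
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:coef}.
\end{proof}

Denote the smoothed coefficients by $\bA^\flat$, $\bM^\flat$. For $|\vartheta|\leq\theta_0$ define
\[
\ip{L^\vartheta v}{v'}:=\int_\cone\big(e^{-2i\vartheta}\bA^\flat_{i\vartheta}\nabla v:\nabla\bar v'+s^2\bM^\flat_{i\vartheta}v\cdot\bar v'\big),\qquad L:=L^0.
\]
Then $L\simeq L_0$ as operators from $V_0$ to $V_0'$. Since $\nabla U_\tau=e^\tau U_\tau\nabla$, the operator $L^\vartheta$ is the continuation of $U_\tau LU_{-\tau}$ to $\tau=i\vartheta$.

Let $V_\varrho:=\{v\in V_0\colon v=0\text{ for }r<\varrho\}$ for $\varrho>0$. On this space we define $L^{\vartheta,\beta}:=r^\beta L^\vartheta r^{-\beta}$. Its form is obtained by replacing $\nabla v$ with $\nabla v-\beta v\otimes\nabla r/r$ and $\nabla v'$ with $\nabla v'+\beta v'\otimes\nabla r/r$.

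\begin{lem}\label{lem:coer}
There are structural $c_0,C_0>0$ such that, for $v\in V_0$ and $|\vartheta|\leq\theta_0$,
\begin{align}
\Re e^{i(\varphi+\vartheta)}\ip{L^\vartheta v}v&\geq c_0(\cos\varphi+\vartheta)\|v\|_s^2&&\text{if }\vartheta\geq0,\label{eq:c1}\\
\Re e^{i\pi/4}\ip{L^\vartheta v}v&\geq c_0\|\nabla v\|^2-C_0|s|^2\|v\|^2,\label{eq:c2}\\
|\ip{(L^{\vartheta,\beta}-L^\vartheta)v}v|&\leq C_0\frac{\beta}{\varrho|s|}\|v\|_s^2&&\text{if }v\in V_\varrho,\ 0\leq\beta\leq\varrho|s|.\label{eq:c3}
\end{align}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:coef} the smoothed coefficients satisfy (b) and (c) of Assumption~\ref{as:back} with $\gamma/2$, and
\[
e^{-i\vartheta}\bA^\flat_{i\vartheta}=\bA^\flat-i\vartheta(\bA^\flat-\cE\bA^\flat)+O(\vartheta^2),\qquad
e^{i\vartheta}\bM^\flat_{i\vartheta}=\bM^\flat+i\vartheta(\bM^\flat+\cE\bM^\flat)+O(\vartheta^2).
\]
In \eqref{eq:c1} these two matrices are multiplied by $e^{i\varphi}$ and $|s|^2e^{-i\varphi}$. Hence the left-hand side is at least
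\[
\Big(\frac\gamma2(\cos\varphi+\vartheta\sin\varphi)-C\vartheta^2\Big)\|v\|_s^2.
\]
We have $\cos\varphi+\vartheta\sin\varphi\geq(\cos\varphi+\vartheta)/2$ and $\vartheta\leq1/K$, which gives \eqref{eq:c1}. The same expansions and (b) give \eqref{eq:c2}. The left-hand side of \eqref{eq:c3} is at most $C(\beta/\varrho)\|\nabla v\|\|v\|+C(\beta/\varrho)^2\|v\|^2$.
\end{proof}

\subsubsection{The damping}

At a given frequency only a bounded number of the terms in \eqref{eq:b} matter. Put
\begin{equation}\label{eq:eta}
\eta:=e^{-6}\min\{1,c_0/(2C_0)\}.
\end{equation}
Let $j_*$ be the largest $j\geq0$ with $\lambda_j\leq\eta|s|$, and $j_*:=0$ if there is none. We omit the index $j_*$ from $\lambda$, $\theta$, $\alpha$, $\sigma$, $q$ and $Q$, and put $\Delta:=4^{-j_*}$. Then $j_*\leq J$ and
\begin{equation}\label{eq:rel}
\theta\lambda=\alpha\Delta=p,\qquad\eta|s|<4\lambda,\qquad\lambda\leq\eta|s|\ \text{ if }j_*\geq1.
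\end{equation}
The numbers $\lambda$, $1/\theta$, $\alpha$, $\mu$, $4^J$ and $e^\ell$ are all $\lesssim1$. With a structural integer $\nu$, to be fixed in Lemma~\ref{lem:band}, define
\[
\cJ:=\{j\colon j_*\leq j\leq\min(J,j_*+\nu)\},\qquad B_j:=Q_j\sigma_jQ_j,\qquad B:=\sum_{j\in\cJ}B_j,\qquad P:=L+s\mu B.
\]
By \eqref{eq:PW}, conjugation with $r^\beta e^{-\vartheta D}$ turns $B_j$ into
\[
B_j^{\vartheta,\beta}:=q_j(D+i\beta)\,\sigma_j(\xi+i\vartheta)\,q_j(D+i\beta).
\]
The ramps and filters were chosen so that this operator is still dissipative, without any remainder.

\begin{lem}\label{lem:filter}
\begin{enumerate}[label=(\alph*)]
\item For real $k$ and $|\beta|\leq\alpha_j$ we have $|q_j(k+i\beta)|\leq2q_j(k)$ and $|1-q_j(k+i\beta)|\leq2(1-q_j(k))$. For $j\in\cJ$ and $|\vartheta|\leq\theta$ we have $|\sigma_j(\xi+i\vartheta)|\leq2$.
\item If $v=0$ for $\xi>4^{-j}$, then $\|\sigma_j^{1/2}Q_jv\|\leq2e^{-p}\|v\|$.
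\item For $j\in\cJ$, $|\vartheta|\leq\theta$, $0\leq\beta\leq\alpha$, $|\psi|\leq\pi/4$ and $v\in L^2$,
\[
\Re e^{i\psi}\ip{B_j^{\vartheta,\beta}v}v\geq\tfrac12\|\sigma_j^{1/2}Q_jv\|^2.
\]
\end{enumerate}
\end{lem}
\begin{proof}
If $y>0$ and $|z/y-1|\leq\epsilon\leq1/2$, then $|(1+y)/(1+z)-1|\leq2\epsilon$. Moreover, $\cosh(t+it')/\cosh t=1+O(|t'|)$ uniformly for real $t$ and $|t'|\leq1$. Each of $q_j$, $1-q_j$ and $\sigma_j$ has the form $1/(1+y)$, where $y$ is a positive multiple of $1/\cosh$, of $\cosh$ or of an exponential. By \eqref{eq:scales} we obtain
\begin{equation}\label{eq:ratio}
\frac{q_j(k+i\beta)}{q_j(k)},\ \frac{1-q_j(k+i\beta)}{1-q_j(k)}=1+O(1/K),\qquad
\frac{\sigma_j(\xi+i\vartheta)}{\sigma_j(\xi)}=1+O(4^\nu/K).
\end{equation}
The first statement holds for $|\beta|\leq2\alpha_j$, the second for $j\in\cJ$ and $|\vartheta|\leq2\theta$. This proves (a).

For (b) use $\sigma_j^{1/2}\leq e^{-2p}r^{\alpha_j}$. By \eqref{eq:PW} and (a), $\|r^{\alpha_j}Q_jv\|\leq2\|r^{\alpha_j}v\|\leq2e^p\|v\|$.

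For (c) write $q_j(k\pm i\beta)=(1+\epsilon_\pm(k))q_j(k)$. By \eqref{eq:ratio}, the functions $\epsilon_\pm$ are holomorphic and $O(1/K)$ for $|\Im k|\leq\alpha_j$. Since
\[
\|\sigma_j^{-1/2}v\|^2=\|v\|^2+e^{4p}\|r^{-\alpha_j}v\|^2,
\]
\eqref{eq:PW} shows that $\sigma_j^{-1/2}\epsilon_\pm(D)\sigma_j^{1/2}$ has norm $O(1/K)$. As $\epsilon_\pm(D)^*=\epsilon_\mp(D)$, duality gives $\|\sigma_j^{1/2}\epsilon_\pm(D)v\|\leq(C/K)\|\sigma_j^{1/2}v\|$. Therefore
\[
\ip{B_j^{\vartheta,\beta}v}v=\ip{\sigma_j(\xi+i\vartheta)(1+\epsilon_+(D))Q_jv}{(1+\epsilon_-(D))Q_jv}
=\big(1+O(4^\nu/K)\big)\|\sigma_j^{1/2}Q_jv\|^2,
\]
and (c) follows.
\end{proof}

\subsubsection{Weighted estimates and the source}

The next lemma contains the versions of the arguments of \cite{AgC} and \cite{CT} that we need. In it $S=L+s\mu Z$, where $Z$ is the sum of some of the $B_j$, $j\in\cJ$, and of a multiplier $\phi(D)$ with $|\phi|\leq1$. The operators $S^\vartheta$ and $S^{\vartheta,\beta}$ are obtained by conjugating $L$ and the $B_j$ as above and leaving $\phi(D)$ unchanged.

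\begin{lem}\label{lem:weights}
\begin{enumerate}[label=(\alph*)]
\item Let $I$ be $[0,\theta]$ or $[-\theta,\theta]$. Suppose that $S^\vartheta\colon V_0\to V_0'$ is invertible and $e^{-\vartheta D}g\in L^2$ for all $\vartheta\in I$. Let $w=S^{-1}g$. Then $\tau\mapsto U_\tau w\in V_0$ extends continuously to $\Im\tau\in I$, holomorphically in the interior. For $\vartheta\in I$ we have $e^{-\vartheta D}w\in V_0$ and
\[
S^\vartheta e^{-\vartheta D}w=(e^{-\vartheta D}g_0,\,e^{-i\vartheta}e^{-\vartheta D}g_1).
\]
\item Let $\phi$ be constant, $|\vartheta|\leq\theta$, $1\leq\beta\leq\alpha$ and $\varrho\geq\delta$. Suppose that $\|v\|_{H^1}^2\lesssim|\ip{S^\vartheta v}v|$ and $\|v\|_{H^1}^2\lesssim|\ip{S^{\vartheta,\beta}v}v|$ on $V_\varrho$. If $w\in V_0$ and $S^\vartheta w=g$, then with $\omega:=(r/\varrho)^\beta$,
\[
\|\omega w\|+\|\omega\nabla w\|\lesssim\|w\|_{H^1}+\|\omega g\|.
\]
\end{enumerate}
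\end{lem}
\begin{proof}
(a) The family $S_\tau:=U_\tau SU_{-\tau}$ extends holomorphically to a neighbourhood of the strip, and $S_{t+i\vartheta}=U_tS^\vartheta U_{-t}$ is invertible for $\vartheta\in I$. Hence
\[
w_\tau:=S_\tau^{-1}(e^{i\tau D}g_0,\,e^{-\tau}e^{i\tau D}g_1)
\]
is continuous on the strip and holomorphic inside. It equals $U_\tau w$ for real $\tau$. By uniqueness of analytic continuation, $\one_{|D|\leq R}w_\tau=e^{i\tau D}\one_{|D|\leq R}w$ for every $R$. Letting $R\to\infty$ gives $w_{i\vartheta}=e^{-\vartheta D}w$.

(b) Let $\psi$ be a radial cutoff with $\psi=0$ for $r\leq\varrho$, $\psi=1$ for $r\geq e^{1/\beta}\varrho$ and $|\nabla\psi|\lesssim1$. Then $S^\vartheta(\psi w)=g':=g-S^\vartheta((1-\psi)w)$. We have $\omega\leq e$ on the support of $1-\psi$. The operator $L^\vartheta$ is local, and the $B_j^{\vartheta,\beta}$ have norm at most $8$. So $g'$ is represented by a pair with $\|\omega g'\|\lesssim\|\omega g\|+\|w\|_{H^1}$.

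By the Lax--Milgram lemma there is $y\in V_\varrho$ with $\|y\|_{H^1}\lesssim\|\omega g'\|$ and $\ip{S^{\vartheta,\beta}y}v=\ip{g'}{\omega v}$ for all $v\in V_\varrho$. Replacing $v$ by $v/\omega$ shows that $y/\omega\in V_\varrho$ solves the same equation on $V_\varrho$ as $\psi w$. By uniqueness, $\psi w=y/\omega$.
\end{proof}

Outside of the core, an exact solution is generated by a source that is nearly band-limited in $D$ and concentrated near the origin. Fix a function $0\leq\chi_0\leq1$ of Gevrey class $2$ with $\chi_0=0$ on $(0,2]$ and $\chi_0=1$ on $[3,\infty)$.

\begin{lem}\label{lem:source}
There is a structural $\delta\in(0,e^{-6}/12]$ with the following property. Let $\delta'\in\{\delta,3\delta\}$. Let $y$ be defined on $\cone\cap\{r>\delta'\}$ and satisfy there the Dirichlet condition, $\|y\|_{H^1}\lesssim1$, and $\ip{L_0y}v=0$ for all $v\in V_{\delta'}$. Then there is a pair $g$ with $L(\chi_0(r/\delta')y)\simeq g$ in $V_0'$ such that, for $\varrho\geq3\delta'$ and $0\leq\beta\leq\alpha$,
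\begin{equation}\label{eq:g}
\|e^{\theta|D|}g\|\lesssim e^{2p},\qquad\|(r/\varrho)^\beta g\|\lesssim1,\qquad\|(r/\varrho)^\beta e^{-\theta D}g\|\lesssim e^{2p}.
\end{equation}
\end{lem}
\begin{proof}
See Appendix~\ref{app:source}.
\end{proof}

\subsection{The damped solution is outgoing, band-limited and localized}

Let $\hat u$ be as in Proposition~\ref{prop:laplace}. Testing its equation with $s\hat u$ gives $\|\hat u\|_V\lesssim1$. A cutoff and Assumption~\ref{as:back}(b) then give $\|\hat u\|_{H^1(r>5\delta/4)}\lesssim1$, with constants that do not depend on the core. The proof of Lemma~\ref{lem:source} uses the $H^1$ bound only on this smaller set. Let $g$ be the source that the lemma provides for $y=\hat u$ and $\delta'=\delta$, and put
\[
\chi:=\chi_0(r/\delta),\qquad w:=P^{-1}g,\qquad\Pi_\pm:=\one_{\pm D>\lambda}.
\]

\begin{lem}\label{lem:out}
The operators $P$ and $L$ have inverses of norm $\lesssim1$. Moreover,
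\[
\|w\|_{H^1}\lesssim1,\qquad\|e^{-\theta D}w\|_{H^1}\lesssim e^{2p},\qquad Q_jw\simeq\Pi_+Q_jw\quad(j\in\cJ).
\]
The same estimates hold for $L^{-1}g'$ if $g'$ satisfies \eqref{eq:g}.
\end{lem}
\begin{proof}
By \eqref{eq:c1} and Lemma~\ref{lem:filter}(c),
\begin{equation}\label{eq:Pcoer}
\Re e^{i(\varphi+\vartheta)}\ip{P^\vartheta v}v\geq c_0(\cos\varphi+\vartheta)\|v\|_s^2\qquad(0\leq\vartheta\leq\theta).
\end{equation}
Invertibility and the first two estimates follow from the Lax--Milgram lemma, Lemma~\ref{lem:weights}(a) and \eqref{eq:g}. For $k\leq\lambda$ and $j\geq j_*$ we have
\[
q_j(k)\leq e^{-3p}\cosh(\theta k)\leq e^{-3p}(e^p+e^{-\theta k}).
\]
This gives the third estimate. The proof for $L$ is the same.
\end{proof}

\begin{lem}\label{lem:band}
There are structural constants $C_1$ and $\nu$ such that $\tau\mapsto U_\tau w\in V_0$ is holomorphic for $|\Im\tau|<\theta$, and
\[
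\|e^{-\vartheta D}w\|_{H^1}\lesssim e^{C_1p}\quad(|\vartheta|\leq\theta),\qquad Q_jw\simeq0\quad(j>j_*+\nu).
\]
\end{lem}
\begin{proof}
Let $k_0:=C_1\lambda$ with $C_1\geq4$, and $\Pi:=\one_{|D|\leq k_0}$.

\textit{Step 1. A Poincar\'e-type inequality.} We claim that, with $C$ independent of $C_1$ and $\nu$,
\begin{equation}\label{eq:poinc}
\|v\|^2\leq C\big(\|\Pi v\|^2+\|\sigma^{1/2}Qv\|^2+k_0^{-2}\|\nabla v\|^2\big)\qquad(v\in V_0).
\end{equation}
The function $1-q$ is holomorphic and decays exponentially in the strip $|\Im k|\leq2$. Thus $1-Q$ is an average of the $U_\tau$ with a kernel that decays like $e^{-2|\tau|}$. It follows that $Q$ preserves $V_0$ and $\nabla Qv=q(D-i)\nabla v$. In particular $\|\nabla Qv\|\leq2\|\nabla v\|$.

We have $q(k)\geq1/2$ for $|k|\geq4\lambda$, and $\sigma\geq1/2$ for $\xi\geq2$. Let $\psi$ be a radial cutoff with $\psi=1$ for $\xi\leq2$ and $\psi=0$ for $\xi\geq3$. Then
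\[
\tfrac12\|(1-\Pi)v\|\leq\|(1-\Pi)Qv\|\leq\|(1-\psi)Qv\|+k_0^{-1}\|D(\psi Qv)\|
\leq\sqrt2\,\|\sigma^{1/2}Qv\|+Ck_0^{-1}(\|v\|+\|\nabla v\|).
\]
Since $k_0\geq K$, the term with $\|v\|$ can be absorbed. This proves \eqref{eq:poinc}.

\textit{Step 2. Scaling in both directions.} Let $S:=P+s\mu\Pi$. By \eqref{eq:c2}, Lemma~\ref{lem:filter}(c) and $\mu\geq K|s|$, we have for $|\vartheta|\leq\theta$
\[
\Re e^{i\pi/4}\ip{S^\vartheta v}v\geq c_0\|\nabla v\|^2+\tfrac K2|s|^2\big(\|\Pi v\|^2+\|\sigma^{1/2}Qv\|^2\big)-C_0|s|^2\|v\|^2.
\]
By \eqref{eq:rel}, $|s|/k_0\leq4/(\eta C_1)$. In view of \eqref{eq:poinc} we can fix $C_1$, independently of $\nu$, such that the right-hand side is at least $c_0\|v\|_s^2/2$ for large $K$. Now
\[
Sw=g+s\mu\Pi w,\qquad\|e^{\theta|D|}\Pi w\|\leq e^{C_1p}\|w\|.
\]
Lemma~\ref{lem:weights}(a) gives the holomorphy and the first estimate.

It follows that $\|\one_{|D|>2k_0}w\|\lesssim e^{-C_1p}$. Fix $\nu$ with $4^\nu\geq2C_1$. If $j>j_*+\nu$, then $2k_0\leq\lambda_j$, so $q_j\leq e^{-2p}$ on $[-2k_0,2k_0]$. Hence $Q_jw\simeq0$.
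\end{proof}

\begin{lem}\label{lem:loc}
Let $\varrho:=\max\{e^{3\Delta},\lambda/(\eta|s|)\}$. Then $w\simeq0$ in $H^1(\{r>e^\Delta\varrho\})$. Moreover, $\sigma_j^{1/2}Q_jw\simeq0$ for $0\leq j<j_*$.
\end{lem}
\begin{proof}
\textit{Step 1. Far away, $w$ has no component that escapes the filter.} Let $\varrho_1:=e^{-6}\lambda/(\eta|s|)$. By \eqref{eq:rel}, $\varrho_1>e^{-6}/4\geq3\delta$. By \eqref{eq:eta},
\[
p\leq\varrho_1|s|,\qquad C_0\frac{p}{\varrho_1|s|}\leq\frac{c_0\theta}2.
\]
So \eqref{eq:c1}, \eqref{eq:c3} and Lemma~\ref{lem:filter}(c) give $\Re e^{i(\varphi+\theta)}\ip{P^{\theta,p}v}v\geq c_0\theta\|v\|_s^2/2$ on $V_{\varrho_1}$. Together with \eqref{eq:Pcoer} this allows us to apply Lemma~\ref{lem:weights}(b) to the equation for $e^{-\theta D}w$. With Lemma~\ref{lem:out} and \eqref{eq:g} we obtain
\[
\|(r/\varrho_1)^pe^{-\theta D}w\|\lesssim e^{2p}.
\]
By Lemma~\ref{lem:filter}(a), the function $(1-q(k))e^{\theta k}$ is bounded by $4e^{3p}$ for $0\leq\Im k\leq p$. Hence \eqref{eq:PW} yields $\|(r/\varrho_1)^p(1-Q)w\|\lesssim e^{5p}$. Since $\varrho\geq e^6\varrho_1$,
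\begin{equation}\label{eq:lowpass}
\one_{r>\varrho}(1-Q)w\simeq0.
\end{equation}

\textit{Step 2. Comparison with uniform damping.} Let $S:=P+s\mu(1-Q\sigma Q)$. Then
\[
Sw=g+s\mu(y_1+Qy_2),\qquad y_1:=(1-Q)w,\qquad y_2:=\sigma y_1+(1-\sigma)w.
\]
For $\xi\geq3\Delta$ we have $1-\sigma\leq e^{-2p}$. With \eqref{eq:lowpass} this gives $\one_{r>\varrho}y_i\simeq0$ for $i=1,2$.

In $S$ the term $B_{j_*}$ is replaced by the identity. By \eqref{eq:c2}, Lemma~\ref{lem:filter}(c) and $\mu\geq K|s|$, we have $\Re e^{i\pi/4}\ip{Sv}v\geq c_0\|v\|_s^2$ on $V_0$. Since $\alpha/(\varrho|s|)\leq\eta\alpha/\lambda\leq1/K$, estimate \eqref{eq:c3} gives the same bound with $c_0/2$ for $S^{0,\alpha}$ on $V_\varrho$. Put
\[
w':=S^{-1}\big(g+s\mu(\one_{r<\varrho}y_1+Q\one_{r<\varrho}y_2)\big).
\]
Then $w'\simeq w$ in $H^1$. By \eqref{eq:g}, \eqref{eq:PW} and Lemma~\ref{lem:filter}(a), the source of $w'$ has norm $\lesssim1$ after multiplication by $\omega=(r/\varrho)^\alpha$. Lemma~\ref{lem:weights}(b) gives $\|\omega w'\|+\|\omega\nabla w'\|\lesssim1$. As $\omega\geq e^p$ for $r\geq e^\Delta\varrho$, the first assertion follows.

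If $0\leq j<j_*$, then $\varrho=e^{3\Delta}$ by \eqref{eq:rel}, and $4\Delta\leq4^{-j}$. Split $w$ at $\xi=4\Delta$ and apply Lemma~\ref{lem:filter}(b) to the inner part.
\end{proof}

\subsection{The damping is almost reflectionless}

\begin{lem}\label{lem:refl}
The difference $z:=w-\chi\hat u$ satisfies $L_0z\simeq-s\mu Bw$ in $V_0'$, and $z\simeq0$ in $H^1(\{r<3\delta\})$.
\end{lem}
\begin{proof}
The first assertion follows from $Lw=g-s\mu Bw$, $L(\chi\hat u)\simeq g$ and $L\simeq L_0$.

For the second we use reciprocity. Write $(v,v'):=\ip v{\bar v'}$. In this bilinear pairing $L_0$ is symmetric, and the transpose of $\phi(D)$ is $\phi(-D)$. So $Q_j$ is symmetric, and $\Pi_-$ is the transpose of $\Pi_+$.

Let $h$ be a pair with $\|h\|\leq1$ which vanishes for $r>3\delta$, and let $y:=L_0^{-1}h$. We have $\|y\|_{H^1}\lesssim1$, because $\Re e^{i\varphi}\ip{L_0v}v\geq\gamma\cos\varphi\,\|v\|_s^2$. Therefore
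\[
(h,z)=(L_0z,y)\simeq-s\mu\sum_{j\in\cJ}(\sigma_jQ_jw,Q_jy).
\]
Let $\chi':=\chi_0(r/(3\delta))$. The function $(1-\chi')y$ vanishes for $r>1$, so its contribution is negligible by Lemma~\ref{lem:filter}(b). By Lemma~\ref{lem:source} with $\delta'=3\delta$, we have $\chi'y\simeq y':=L^{-1}g'$ for a pair $g'$ that satisfies \eqref{eq:g}. Lemma~\ref{lem:out}, applied to $w$ and to $y'$, now gives
\[
(h,z)\simeq-s\mu\sum_{j\in\cJ}(\Pi_-\sigma_j\Pi_+Q_jw,Q_jy').
\]
By \eqref{eq:PW} and Lemma~\ref{lem:filter}(a),
\[
\|\Pi_-\sigma_j\Pi_+\|=\|\Pi_-e^{\theta D}\,\sigma_j(\xi+i\theta)\,e^{-\theta D}\Pi_+\|\leq2e^{-2\theta\lambda}=2e^{-2p}.
\]
Thus $(h,z)\simeq0$ uniformly in $h$, which is the claim.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Proof of Proposition \ref{prop:laplace}}

\textit{Step 1. An approximate solution of the damped problem.} Put $\tilde u:=\hat u+\chi z\in V$. Then $\tilde u=\hat u$ for $r<2\delta$, and $\tilde u=w$ for $r>3\delta$. Let $\|v\|_V\leq1$. As for $\hat u$, we have $\|v\|_{H^1(r>2\delta)}\lesssim1$. The equation for $\hat u$ gives
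\[
\cA_s(\tilde u,v)-\ip Fv=\ip{L_0(\chi z)}v+sb(w,v).
\]
The difference between $\ip{L_0(\chi z)}v$ and $\ip{L_0z}{\chi v}$ involves $z$ and $\nabla z$ only where $2\delta<r<3\delta$. Lemma~\ref{lem:refl} therefore gives
\[
\ip{L_0(\chi z)}v\simeq-s\mu\ip{Bw}{\chi v}.
\]
By Lemma~\ref{lem:filter}(b) we may remove the factors $\one_{r>1}$ from $b(w,v)=b(w,\chi v)$. Lemmas~\ref{lem:band} and~\ref{lem:loc} then remove the terms with $j\notin\cJ$:
\[
b(w,v)\simeq\mu\sum_{j=0}^J\ip{\sigma_j^{1/2}Q_jw}{\sigma_j^{1/2}Q_j\chi v}\simeq\mu\ip{Bw}{\chi v}.
\]
The two contributions cancel, and
\begin{equation}\label{eq:res}
|\cA_s(\tilde u,v)-\ip Fv|\lesssim e^{-p}\|v\|_V\qquad(v\in V).
\end{equation}

\textit{Step 2. Radial interpolation.} On $\{0<\xi<\ell\}$ the $H^1$ norm of a function is equivalent to the norm of its profile in
\[
H^1(0,\ell;L^2(\Sigma)^n)\cap L^2(0,\ell;Y),
\]
with constants $Ce^\ell\lesssim1$. Let $y$ be the profile of $w$. By Lemma~\ref{lem:band} and Cauchy's estimate, $U_\tau w$ and $\partial_\tau U_\tau w$ have $H^1$ norm $\lesssim e^{C_1p}$ for $|\Im\tau|\leq\theta/2$ and $|\Re\tau|\leq\ell+1$. On profiles $\partial_\tau=\partial_\xi$. So the profile of $U_\tau w$ depends holomorphically on $\tau$ in $H^1(0,1;Y)$. Taking its value at $\xi=0$ shows that $y$ extends holomorphically to this rectangle, with $\|y(\tau)\|_Y\lesssim e^{C_1p}$.

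Let $\xi_1$ be the first node with $\xi_1\geq\Delta+\log\varrho$, where $\varrho$ is as in Lemma~\ref{lem:loc}. If $j_*\geq1$, then $\xi_1=4\Delta$. If $j_*=0$, then $\varrho\leq\max\{e^3,\lambda_0T/\eta\}$, so $\xi_1\leq\ell-1$ for large $K$. In both cases there is a next node $\xi_2$, and all elements in $[0,\xi_2]$ have length at most $12\Delta$.

Let $\psi(\xi)$ be $1$ up to $\xi_1$, $0$ from $\xi_2$ on, and linear in between. By Lemma~\ref{lem:loc}, $\psi w\simeq w$ in $H^1$. On each element in $[0,\xi_2]$, the function $\psi y$ extends holomorphically to the Bernstein ellipse with parameter $1+\theta_0/12$, because $\theta=\Delta\theta_0$. Hence its $l$-th Chebyshev coefficient has $Y$ norm $\lesssim e^{C_1p}(1+\theta_0/12)^{-l}$, see \cite[Thm.~8.1]{Tre}.

We interpolate $\psi y$ on each element with degree $K\lambda_0$ in the Chebyshev points, end points included. Interpolation maps each Chebyshev polynomial to one of no higher degree, and the derivative of the $l$-th one is at most $l^2$ on $[-1,1]$. The elements have length at least $4^{-J}$. So the error and its $\xi$-derivative are bounded in $Y$ by
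\[
\lesssim e^{C_1p}(1+\theta_0/12)^{-K\lambda_0}\leq e^{(C_1-K/24)p}\leq e^{-p}.
\]
The interpolant is continuous, equals $y$ at $\xi=0$, and vanishes from $\xi_2$ on. We join it to $\tilde u|_{r<1}$. This gives $v_N\in V_N$ with $v_N\simeq\tilde u$ in $V$ and $v_N=\hat u$ for $r<2\delta$.

\textit{Step 3. Stability.} Since $b\geq0$,
\begin{equation}\label{eq:Acoer}
\Re\big(\bar s\,\cA_s(v,v)\big)\geq T^{-1}\big(a(v,v)+|s|^2m(v,v)\big)\qquad(v\in V).
\end{equation}
Also $|\cA_s(v,v')|\lesssim\|v\|_V\|v'\|_V$. Hence \eqref{eq:res} holds with $v_N$ in place of $\tilde u$. Taking $v=v_N-\hat u_N$ and using \eqref{eq:Acoer}, we get $\|v_N-\hat u_N\|_V\lesssim e^{-p}$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

The form $b$ is bounded on $L^2$, so \eqref{eq:method} is a bounded perturbation of an abstract wave equation and is well-posed. Its solutions satisfy
\[
\tfrac12E'+b(\partial_tu_h,\partial_tu_h)=\Re\ip f{\partial_tu_h}\leq\gamma^{-1/2}\|f\|E^{1/2}.
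\]
This proves statement 1.

For statement 2 we take Laplace transforms on the line $\Re s=1/T$. By Plancherel's theorem,
\[
|u-u_N|_T^2\leq\frac{e^2}{2\pi}\int_{\Re s=1/T}\mathsf e(s)^2\,|ds|.
\]
Here $\mathsf e(s)^2$ is the part of $a(v,v)+|s|^2m(v,v)$ that comes from $\{r<2\delta\}$, for $v=\hat u(s)-\hat u_N(s)$. If $|s|\leq W$, Proposition~\ref{prop:laplace} gives $\mathsf e(s)\lesssim e^{-p}\|\hat f(s)\|$. Estimate \eqref{eq:Acoer} holds on the whole line, with and without damping. So for $|s|>W$,
\[
\mathsf e(s)\leq2\gamma^{-1/2}T\|\hat f(s)\|\leq2\gamma^{-1/2}TW^{-k}\|s^k\hat f(s)\|.
\]
A second use of Plancherel's theorem gives \eqref{eq:error}.

For statement 3, C\'ea's lemma and \eqref{eq:Acoer} show that $\hat u_h(s)\to\hat u_N(s)$ in $V$ for each $s$ on the line. The corresponding quantity $\mathsf e(s)$ is again at most $2\gamma^{-1/2}T\|\hat f(s)\|$. Dominated convergence completes the proof. \qed

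\section{Scope of the result}\label{sec:scope}

The method is not perfectly matched. Its reflection is part of the first term in \eqref{eq:error}. The constants $\delta$ and $K_0$ that come out of the proof are far from practical values, and we report no numerical experiments. The parameters can be tuned without risk to stability, since statement 1 of Theorem~\ref{thm:main} does not depend on them. We do not know under which conditions $\delta$ can be taken close to $1$.

The number $N$ counts unknowns per unknown on $\Sigma$. We prove no rate in the interior and surface mesh sizes, since such a rate depends on regularity across rays, which we have not assumed. We note that the comparison function $v_N$ is supported where $|s|r\leq C(W+\lambda_0)$. At each frequency it thus occupies $O(W+p^\kappa)$ wavelengths, although the mesh extends beyond $r=T$.

Finally, an interface parallel to the free surface crosses rays at arbitrarily large distances and violates Assumption~\ref{as:back}(a). Layers of constant thickness, plates and periodic media are therefore not covered. Their modes can have zero or negative group velocity, and then the sign of $D$ no longer identifies outgoing waves.

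\section*{Used notation}
\noindent
\begin{tabular}{lll}
\textbf{symbol}&\textbf{description}&\textbf{definition}\\ \hline
$r$, $\xi$, $\Sigma$&radius, its logarithm, artificial boundary&Section~\ref{sec:setting}\\
$\cE$, $D$, $U_\tau$&$x\cdot\nabla$, generator and group of dilations&Section~\ref{sec:setting}\\
$\kappa$, $\delta$&Gevrey order, radius of the core&Assumptions~\ref{as:back}, \ref{as:core}\\
$T$, $W$, $p$, $K$&parameters of the method&Section~\ref{sec:method}\\
$\lambda_j$, $\theta_j$, $\alpha_j$&filter scale, scaling angle, steepness of the ramp&\eqref{eq:scales}\\
$\sigma_j$, $Q_j$, $b$&ramps, filters, damping form&\eqref{eq:b}\\
$L_0$, $L$, $P$&background, smoothed and damped operators&Section~\ref{sec:laplace}\\
$\lesssim$, $\simeq$&bound up to $C_K(pTW)^C$; difference $\lesssim e^{-p}$&Section~\ref{sec:laplace}\\ \hline
\end{tabular}

\appendix

\section{Proof of Lemma \ref{lem:coef}}\label{app:coef}

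Fix a real even Schwartz function $\zeta$ whose Fourier transform is $1$ on $[-1/2,1/2]$ and vanishes outside of $[-1,1]$. For $\Lambda>0$ put
\[
R_\Lambda\bF:=\int_\R\zeta(t)\bF_{t/\Lambda}\,dt,\qquad\bF^\flat:=R_{\lambda_0}\bF.
\]
The operators $R_\Lambda$ are uniformly bounded on $L^\infty$ and commute with $\cE$. They satisfy
\[
\|(1-R_\Lambda)\bF\|_\infty\leq C\Lambda^{-1}\|\cE\bF\|_\infty.
\]
Applied to $\cE\bF$, this gives the second estimate of the lemma. Since $(1-R_\Lambda)R_{\Lambda/2}=0$, we have $1-R_\Lambda=(1-R_\Lambda)(1-R_{\Lambda/2})^{p-1}$. Therefore
\[
\|\bF-\bF^\flat\|_\infty\leq(C/\lambda_0)^p\|\cE^p\bF\|_\infty\leq(C/K)^p.
\]

The function $\tau\mapsto\bF^\flat_\tau$ is bounded on $\R$ and entire of exponential type $\lambda_0$. For $|\Im\tau|\leq\theta_0$, Taylor's formula gives
\[
\|\partial_\tau^2\bF^\flat_\tau\|_\infty\leq\sum_{k\geq2}\frac{\theta_0^{k-2}}{(k-2)!}\|\cE^k\bF^\flat\|_\infty.
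\]
For $2\leq k\leq p$ we use Assumption~\ref{as:back}(a), $k!\leq2p^{k-2}$ and $\theta_0p^{\kappa-1}=1/K$. The $k$-th term is then at most $Ck^2(C_*/K)^{k-2}$. For $k>p$, Bernstein's inequality gives
\[
\|\cE^k\bF^\flat\|_\infty\leq\lambda_0^{k-p}\|\cE^p\bF^\flat\|_\infty\leq C\lambda_0^k(C_*/K)^p.
\]
These terms add up to at most $C\lambda_0^2(eC_*/K)^p\leq Cp^{2\kappa}(eC_*/K)^{p-2}$. Both contributions are bounded uniformly in $p\geq2$ and $K\geq2eC_*$. \qed

\section{Proof of Lemma \ref{lem:source}}\label{app:source}

\textit{Step 1. Regularity along rays.} We use nested domains as in \cite{MN}, but differentiate along rays only. Rescale $x$ so that $\delta'$ becomes $1$. This replaces $s$ by $s':=\delta's$ and preserves Assumption~\ref{as:back}. Put $\Lambda:=p^\kappa+|s'|$ and
\[
\mathcal O_k:=\cone\cap\Big\{\tfrac32+\tfrac k{2p+2}<r<\tfrac72-\tfrac k{2p+2}\Big\},\qquad0\leq k\leq p+1.
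\]
In particular $\mathcal O_{p+1}=\cone\cap\{2<r<3\}$.

Let $a_0$ be the form with coefficient $\bA_0$. Suppose that $v$ satisfies the Dirichlet condition and $a_0(v,v')=\ip{h_0}{v'}+\ip{h_1}{\nabla v'}$ for all $v'\in V_0$ that vanish outside of $\mathcal O_k$. Let $\psi$ be a radial cutoff which is $1$ on $\mathcal O_{k+1}$ and $0$ outside of $\mathcal O_k$, with $|\nabla\psi|\leq Cp$. We have
\[
a_0(\psi v,\psi v)=\Re a_0(v,\psi^2v)+\int\bA_0(v\otimes\nabla\psi):(\bar v\otimes\nabla\psi).
\]
With Assumption~\ref{as:back}(b) this gives the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\|\nabla v\|_{\mathcal O_{k+1}}\leq C\big(\Lambda\|v\|_{\mathcal O_k}+\Lambda^{-1}\|h_0\|_{\mathcal O_k}+\|h_1\|_{\mathcal O_k}\big).
\end{equation}

For small real $\tau$, the function $y(e^\tau\cdot)$ solves the homogeneous equation with the coefficients $(\bA_0)_\tau$ and $e^{2\tau}(\bM_0)_\tau$, under the same boundary conditions. Apply the Caccioppoli inequality to difference quotients in $\tau$. By induction, every $\cE^ky$ is in $H^1$ on the shells considered, satisfies the Dirichlet condition, and solves the equation differentiated $k$ times at $\tau=0$.

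Let $1\leq k\leq p$. In Leibniz' formula, the terms with $l$ derivatives on a coefficient carry a factor of at most
\[
\binom klC^{l+1}(l!)^\kappa\leq C(Cp^\kappa)^l\leq C(C\Lambda)^l.
\]
Put $Z_k:=\|\cE^ky\|_{\mathcal O_k}+\Lambda^{-1}\|\nabla\cE^ky\|_{\mathcal O_{k+1}}$. On these shells $|\cE^ky|\leq C|\nabla\cE^{k-1}y|$. Together with \eqref{eq:cacc} this gives
\[
Z_k\leq\sum_{l=1}^k(C\Lambda)^lZ_{k-l},\qquad\text{and hence}\qquad Z_k\leq(2C\Lambda)^kZ_0.
\]

\textit{Step 2. The exact source.} Let $\chi':=\chi_0(r/\delta')$. The equation for $y$ gives $L_0(\chi'y)=g^\circ$ with
\[
g^\circ:=\big(-(\bA_0\nabla y)\nabla\chi',\ \bA_0(y\otimes\nabla\chi')\big).
\]
This pair is supported in $\{2\delta'\leq r\leq3\delta'\}$, and $\|g^\circ\|\lesssim1$. The vector $\nabla r$ is constant along rays, $\chi_0$ is of Gevrey class $2$, and $\cE^k\nabla=\nabla(\cE-1)^k$. Leibniz' formula and Step 1 therefore give
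\[
\|D^pg^\circ\|\lesssim(C_2\Lambda)^p,
\]
with a structural $C_2$ that does not depend on $\delta$. By \eqref{eq:rel}, $\Lambda/\lambda\leq1/K+12\delta/\eta$. We fix $\delta\leq e^{-6}/12$ so small that $C_2\Lambda/\lambda\leq1/e$ for large $K$. Then $\one_{|D|>\lambda}g^\circ\simeq0$.

\textit{Step 3. Regularization.} Put
\[
G(k):=\frac1{1+e^{-2p}\cosh(\theta k)},\qquad g:=G(D)g^\circ.
\]
We have $0\leq1-G\leq1$, and $1-G\leq e^{-p}$ on $[-\lambda,\lambda]$. Hence $g\simeq g^\circ$, and so $g\simeq L(\chi'y)$ in $V_0'$. The argument for \eqref{eq:ratio} shows that
\[
|G(k+i\beta)|\leq2G(k)\leq\min\{2,\,4e^{2p-\theta|k|}\}\qquad(0\leq\beta\leq\alpha).
\]
Finally, $(r/\varrho)^\beta\leq1$ on the support of $g^\circ$. The three bounds in \eqref{eq:g} now follow from \eqref{eq:PW}. \qed

\end{document}
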